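\documentclass[a4paper,10pt]{article}

\usepackage[hidelinks]{hyperref}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\numberwithin{equation}{section}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Roman{mainthm}}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}
\newtheorem{notation}[equation]{Notation}

\newcommand{\TC}{\mathrm{TC}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}

\title{The higher symmetric topological complexity of spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove the conjecture of Karasev and Landweber that there is no continuous rule joining $n\geq 2$ distinct unordered points of a sphere to a common center by paths. We show that two local rules always suffice, so that the $n$-th symmetric topological complexity of every sphere is $2(n-1)$. This proves and sharpens an inequality conjectured by Basabe, Gonz\'alez, Rudyak and Tamaki. Moreover, we show that a compact connected polyhedron admits a global rule only if it is contractible. Finally, for $n\geq3$ we characterize spheres as the only closed smooth manifolds with complexity $2(n-1)$.
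\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Topological complexity was introduced by Farber \cite{Far03} to count the continuous rules needed to move a robot between any two states in a space $X$, and was extended by Rudyak \cite{Rud10} to motions through $n$ states. Farber--Grant \cite{FG07} asked in addition that the motion from $y$ to $x$ be the reverse of the motion from $x$ to $y$. The resulting symmetric invariant carries different geometric information. For real projective spaces, apart from finitely many exceptions, the ordinary invariant is the immersion dimension \cite{FTY03} and the symmetric one is the embedding dimension \cite{GL09}.

Basabe--Gonz\'alez--Rudyak--Tamaki \cite{BGRT14} combined these two refinements. Given an unordered set of $n$ distinct points of $X$, one must choose a center in $X$ and a path from the center to each point. Let $g_n(X)+1$ be the least number of open sets covering the unordered configuration space on each of which this can be done continuously. The \textit{$n$-th symmetric topological complexity} is
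\begin{equation}\label{TCS_EQ}
\TC^S_n(X)=g_2(X)+\dots+g_n(X)+n-1.
\end{equation}

However, these numbers have not been determined even for spheres, and there is a conjecture on each side.

For the lower bound, one must decide whether $g_n(S^k)$ can vanish. It was shown in \cite{BGRT14} that it does not when $k$ is odd or $n=2$. Karasev--Landweber \cite[Thms.~1.5--1.7, 1.9, 1.10]{KL12} obtained the same conclusion in each of the following cases:
\begin{itemize}
\item $k\equiv 2 \pmod 4$;
\item $n\geq 4$ is even or prime;
\item $n$ has an odd prime factor $p$, and $k=4k'p^s$ with $p\nmid k'$ and $k'>(p-1)/2$.
\end{itemize}
They conjectured that $g_n(S^k)$ never vanishes \cite[Rem.~1.12]{KL12}. Their results leave open, for instance, $S^4$ with any odd composite number of points, and three points on $S^k$ for all $k=4\cdot 3^e$. The last section of their paper is devoted to the first open case, three points on $S^4$.

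For the upper bound, estimates by dimension and connectivity led to the conjecture \cite[Eq.~(1)]{BGRT14} that
\begin{equation}\label{CONJ_EQ}
\TC^S_n(S^k)\leq \frac{\big((n+2)(k-1)+4\big)(n-1)}{2k}.
\end{equation}
The value of $\TC_n^S(S^k)$ was known for $n=2$ \cite{FG07}, for $k=1$ \cite{BGRT14}, and for $n=3$ with $k\neq 4\cdot 3^e$ \cite{KL12}.

In this paper, we settle both conjectures. First, we prove the following in Section \ref{PROOFI_SEC}.

\begin{mainthm}\label{THMI}
For all $n\geq 2$ and $k\geq 1$, we have $g_n(S^k)\geq 1$. That is, the Karasev--Landweber conjecture holds.
\end{mainthm}

Second, the estimate by dimension and connectivity turns out to be far from sharp. An elementary construction in Section \ref{PROOFII_SEC} shows that two rules suffice for any number of points.

\begin{mainthm}\label{THMII}
For all $n\geq 2$ and $k\geq 1$, we have $g_n(S^k)=1$ and
\[
\TC^S_n(S^k)=2(n-1).
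\]
In particular, \eqref{CONJ_EQ} holds.
\end{mainthm}

Although $g_n$ is defined using configuration spaces, which are not homotopy invariant, the question of its vanishing reduces in general to the case of spheres. We prove the following in Section \ref{PROOFIII_SEC}.

\begin{mainthm}\label{THMIII}
Let $X$ be a compact connected polyhedron with more than one point, and let $n\geq2$. Then $g_n(X)=0$ if and only if $X$ is contractible. Consequently, $\TC_n^S(X)=n-1$ if $X$ is contractible, and $\TC^S_n(X)\geq 2(n-1)$ otherwise.
\end{mainthm}

We end by identifying the manifolds which attain this bound.

\begin{mainthm}\label{THMIV}
Let $M$ be a closed connected smooth manifold of positive dimension, and let $n\geq 3$. Then $\TC^S_n(M)=2(n-1)$ if and only if $M$ is homeomorphic to a sphere.
\end{mainthm}

\begin{remark}
The proof of Theorem \ref{THMI} on even spheres has two parts. For $n\geq4$, most of the arguments in \cite{KL12} use dihedral or cyclic groups which move every point, and so depend on the prime factors of $n$. We instead keep two points fixed and permute the other $n-2$, which gives one obstruction for all $n$ and $k$.

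For $n=3$, the use of equilateral triangles, of the Thom space of $TS^k$, and of Steenrod powers is due to \cite{KL12}. There the powers are computed on an orbit space of dimension $2k-1$, which is one dimension too small when $k=4\cdot3^e$. We compute them on the mapping cone of the orbit map, where the missing degree is available.
\end{remark}

\begin{remark}
The case $n=2$ of Theorem \ref{THMIII} also follows from earlier work, by combining \cite[Prop.~4.2]{BGRT14}, the classification of spaces of topological complexity one \cite{GLO13}, and \cite[Thm.~6.1]{Gra19}. We make no claim about Theorem \ref{THMIV} for $n=2$.
\end{remark}

\subsection{Organization}

We recall the definitions in Section \ref{BACK_SEC}, and in Section \ref{PRELIM_SEC} we rephrase the vanishing of $g_n$ in terms of invariant homotopies. Section \ref{SPHERE_SEC} constructs the two obstructions and proves Theorems \ref{THMI} and \ref{THMII}. Section \ref{POLY_SEC} treats polyhedra. Lastly, Section \ref{MFLD_SEC} gives examples where $\TC_n^S$ grows at least quadratically in $n$, and proves Theorem \ref{THMIV}.

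\section{Motivation and background}\label{BACK_SEC}

\subsection{Sectional category}

\begin{definition}[\cite{Sch66}]
The \textit{sectional category} of a fibration $E\to B$ is the least $r$ such that $B$ is covered by $r+1$ open sets over each of which the fibration has a section. The \textit{topological complexity} $\TC(X)$ is the sectional category of the endpoint map $X^{[0,1]}\to X\times X$.
\end{definition}

The following standard fact is a consequence of the existence of relative cup products.

\begin{lemma}\label{CUP_LEM}
Let $U_1,\dots,U_r$ be an open cover of $Z$, and let $u_i\in H^*(Z;A_i)$ be classes with local coefficients such that $u_i$ vanishes on $U_i$. Then $u_1\cdots u_r=0$ in $H^*(Z;A_1\otimes\dots\otimes A_r)$.
\end{lemma}

In particular, $\TC(X)\geq r$ whenever there are $r$ classes on $X\times X$ which vanish on the diagonal and have nonzero product \cite{Far03}.

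\subsection{Symmetric topological complexity}

\begin{notation}
We write $F_n(X)\subseteq X^n$ for the space of $n$-tuples of distinct points, $\pr_i\colon F_n(X)\to X$ for the projections, and $B_n(X)=F_n(X)/\Sigma_n$. The subgroup $\Sigma_{n-1}\leq\Sigma_n$ is the stabilizer of $1$, and $\Sigma_{n-2}$ is the stabilizer of both $1$ and $2$.
\end{notation}

Let $J_n$ be the wedge of $n$ copies of $[0,1]$ joined at $0$. A \textit{multipath} is a map $J_n\to X$, that is, $n$ paths with a common initial point. Evaluation at the $n$ free ends is a $\Sigma_n$-equivariant fibration $e_n\colon X^{J_n}\to X^n$.

\begin{definition}[{\cite[\S\S 2, 4]{BGRT14}}]
The number $g_n(X)$ is the sectional category of the induced fibration
\[
\varepsilon_n\colon e_n^{-1}(F_n(X))/\Sigma_n\longrightarrow B_n(X),
\]
and $\TC_n^S(X)$ is defined by \eqref{TCS_EQ}.
\end{definition}

Since $\Sigma_n$ acts freely on $F_n(X)$, sections of $\varepsilon_n$ over an open set are the same as equivariant sections of $e_n$ over its preimage. For a polyhedron $X$, it follows from \cite[Prop.~4.2]{BGRT14} that
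\begin{equation}\label{TC_EQ}
\TC(X)\leq \TC^S_2(X)=g_2(X)+1.
\end{equation}

\section{Equivariant preliminaries}\label{PRELIM_SEC}

Throughout, symmetric groups act trivially on $X$. A homotopy $F_n(X)\times[0,1]\to X$ is \textit{$H$-invariant} if it descends to $F_n(X)/H$.

\begin{definition}
An \textit{$n$-center} for $X$ is a $\Sigma_n$-invariant map $h\colon F_n(X)\to X$ which is homotopic to $\pr_1$ by a $\Sigma_{n-1}$-invariant homotopy.
\end{definition}

The first part of the next lemma is \cite[Lemma 2.3]{KL12}, stated there for spheres.

\begin{lemma}\label{CENTER_LEM}
We have $g_n(X)=0$ if and only if $X$ has an $n$-center. In this case, $\pr_1$ and $\pr_2$ are homotopic as maps $F_n(X)/\Sigma_{n-2}\to X$.
\end{lemma}

\begin{proof}
Given an equivariant section of $e_n$ over $F_n(X)$, the common initial point of the paths defines $h$, and the first path defines the homotopy.

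Conversely, let $\Gamma$ be a $\Sigma_{n-1}$-invariant homotopy from an invariant map $h$ to $\pr_1$. For $x\in F_n(X)$, let $x^{(i)}$ be any reordering of $x$ which begins with $x_i$. The path $\Gamma(x^{(i)},-)$ does not depend on the choice of reordering, and runs from $h(x)$ to $x_i$. These $n$ paths form an equivariant section.

Finally, the first two paths are unchanged by $\Sigma_{n-2}$, so they give $\Sigma_{n-2}$-invariant homotopies $\pr_1\simeq h\simeq\pr_2$.
\end{proof}

\section{Centers on spheres}\label{SPHERE_SEC}

In the first two subsections, $k\geq 2$ is even.

\subsection{Four or more points}

Fix $m\geq2$, let $\Phi=B_m(\R^k\setminus 0)$, and define
\[
s\colon S^{k-1}\longrightarrow\Phi,\qquad v\longmapsto\{v,2v,\dots,mv\}.
\]
For a map $f$ out of $S^{k-1}$, we write $[f]$ for the image of the fundamental class.

\begin{lemma}\label{DIV_LEM}
The class $[s]\in H_{k-1}(\Phi;\Z)$ is divisible by $m$.
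\end{lemma}

\begin{proof}
Write points of $F_m(\R^k\setminus0)$ as $(y_1,\dots,y_m)$, and put $y_0=0$. For $0\leq i<j\leq m$, let
\[
\varphi_{ij}\colon F_m(\R^k\setminus 0)\longrightarrow S^{k-1},\qquad \varphi_{ij}(y)=\frac{y_j-y_i}{|y_j-y_i|}.
\]
We have $F_m(\R^k\setminus0)\simeq F_{m+1}(\R^k)$. By the classical computation of the homology of this space \cite{FH01}, the $\varphi_{ij}$ induce an isomorphism
\[
H_{k-1}(F_m(\R^k\setminus 0);\Z)\cong\bigoplus_{0\leq i<j\leq m}H_{k-1}(S^{k-1};\Z).
\]

Fix distinct nonzero points $c_1,\dots,c_{m-1}$ and a small $\delta>0$. We define two families of maps $S^{k-1}\to F_m(\R^k\setminus0)$.
\begin{itemize}
\item For $1\leq j\leq m$, the configuration $\alpha_j(v)$ has $y_j=\delta v$, and the remaining points are $c_1,\dots,c_{m-1}$ in order.
\item For $1\leq i<j\leq m$, the configuration $\beta_{ij}(v)$ has $y_i=c_1-\delta v$ and $y_j=c_1+\delta v$, and the remaining points are $c_2,\dots,c_{m-1}$ in order.
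\end{itemize}
The composites $\varphi_{0j}\alpha_j$ and $\varphi_{ij}\beta_{ij}$ are the identity. All other composites of these maps with the $\varphi$'s have small image, and hence degree zero. On the other hand, the lift $\tilde s(v)=(v,2v,\dots,mv)$ satisfies $\varphi_{ij}\tilde s=\id$ for all $i<j$. Therefore
\[
[\tilde s]=\sum_{1\leq j\leq m}[\alpha_j]+\sum_{1\leq i<j\leq m}[\beta_{ij}].
\]

After projecting to $\Phi$, all the $\alpha_j$ become the same map $\alpha$, and all the $\beta_{ij}$ become the same map $\beta$. Moreover $\beta(-v)=\beta(v)$, so $\beta$ factors through $\R P^{k-1}$. As $k$ is even, this manifold is orientable and $S^{k-1}\to\R P^{k-1}$ has degree $2$. Thus $[\beta]=2b$ for some class $b$, and
\[
[s]=m[\alpha]+\binom m2\cdot 2b=m\big([\alpha]+(m-1)b\big).\qedhere
\]
\end{proof}

\begin{proposition}\label{MANY_PROP}
For $k$ even and $n\geq4$, the maps $\pr_1,\pr_2\colon F_n(S^k)/\Sigma_{n-2}\to S^k$ are not homotopic.
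\end{proposition}

\begin{proof}
Put $m=n-2$. Let $E$ be the space of pairs $(x,R)$, where $x\in S^k$ and $R$ is a set of $m$ nonzero tangent vectors at $x$. The projection $\rho\colon E\to S^k$ is a fiber bundle with connected fiber $\Phi$. Stereographic projection identifies $T_xS^k\setminus 0$ with $S^k\setminus\{x,-x\}$, and so defines a map
\[
E\longrightarrow F_n(S^k)/\Sigma_{n-2},\qquad (x,R)\longmapsto(x,-x;R).
\]
Under this map, $\pr_1$ and $\pr_2$ pull back to $\rho$ and $-\rho$. Let $\iota$ generate $H^k(S^k;\Z)$. The antipodal map has degree $-1$, so a homotopy $\pr_1\simeq\pr_2$ would give $\rho^*(2\iota)=0$.

In the Serre spectral sequence of $\rho$, only the columns $0$ and $k$ are nonzero. Hence the kernel of $\rho^*$ on $H^k(S^k;\Z)$ is the image of
\[
d_k\colon H^{k-1}(\Phi;\Z)\longrightarrow H^k(S^k;\Z).
\]
The formula defining $s$ gives a map over $S^k$ from the unit tangent bundle to $E$. For the unit tangent bundle, $d_k$ sends a generator to the Euler class $\pm2\iota$. By naturality,
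\[
d_k(u)=\pm2\,\langle u,[s]\rangle\,\iota\qquad\text{for all }u\in H^{k-1}(\Phi;\Z).
\]
By Lemma \ref{DIV_LEM}, every element of the kernel of $\rho^*$ is therefore a multiple of $2m\iota$. Since $m\geq2$, we conclude that $\rho^*(2\iota)\neq0$.
\end{proof}

\subsection{Three points}

In this subsection, all cohomology has coefficients in $\F_3$.

Let $V$ be the Stiefel manifold of orthonormal pairs $(x,v)$ in $\R^{k+1}$. The map $\rho\colon V\to S^k$, $(x,v)\mapsto x$, is the unit tangent bundle. Its Euler number $2$ is a unit in $\F_3$, so the Gysin sequence shows that $V$ has the cohomology of $S^{2k-1}$. The embedding
\begin{equation}\label{TRI_EQ}
V\longrightarrow F_3(S^k),\qquad (x,v)\longmapsto\Big(x,\ -\tfrac12x+\tfrac{\sqrt3}2v,\ -\tfrac12x-\tfrac{\sqrt3}2v\Big)
\end{equation}
identifies $V$ with the space of equilateral triangles on great circles, and so gives $V$ a free action of $\Sigma_3$. The restriction of $\pr_1$ to $V$ is $\rho$.

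\begin{notation}
Let $C\leq\Sigma_3$ be the subgroup of order $3$. We use $BC=E\Sigma_3/C$, and write $L=V\times_CE\Sigma_3\simeq V/C$. Let $K$ be the mapping cone of the inclusion of the fiber in
\begin{equation}\label{BOREL_EQ}
V\longrightarrow L\xrightarrow{\ c\ }BC.
\end{equation}
Collapsing the cone to the basepoint extends $c$ to a map $\bar c\colon K\to BC$. We write $H^*(BC)=\Lambda(t)\otimes\F_3[y]$, where $|t|=1$ and $|y|=2$.
\end{notation}

\begin{lemma}\label{CONE_LEM}
The map $\bar c^*\colon H^j(BC)\to H^j(K)$ is an isomorphism for $j\leq 2k$. The restriction $H^k(K)\to H^k(L)$ and the connecting map $H^{2k-1}(V)\to H^{2k}(K)$ are also isomorphisms.
\end{lemma}

\begin{proof}
The group $C$ acts trivially on $H^{2k-1}(V)\cong\F_3$, and the Serre spectral sequence of \eqref{BOREL_EQ} has only the rows $0$ and $2k-1$. Since $V/C$ is a manifold of dimension $2k-1$, we have $H^{2k}(L)=0$. The transgression $H^{2k-1}(V)\to H^{2k}(BC)$ must therefore be onto, and so is an isomorphism. It follows that $c^*$ is an isomorphism in degrees at most $2k-1$, and that $H^{2k-1}(L)\to H^{2k-1}(V)$ is zero.

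The long exact sequence of the mapping cone now shows that $H^j(K)\cong H^j(L)$ for $j\leq 2k-1$, and that the connecting map is an isomorphism. By the definition of the transgression, the connecting map is the composite of the transgression with $\bar c^*$. Hence $\bar c^*$ is an isomorphism in degree $2k$ as well.
\end{proof}

\begin{proposition}\label{THREE_PROP}
For $k$ even, no $\Sigma_3$-invariant map $f\colon V\to S^k$ is homotopic to $\rho$.
\end{proposition}

\begin{proof}
Suppose that $f\simeq\rho$. The mapping cone $T$ of $f$ is then homotopy equivalent to the Thom space of $TS^k$. Its Thom class $U\in H^k(T)$ has two properties.
\begin{enumerate}
\item[(i)] We have $U^2\neq0$. Indeed, $U^2$ corresponds to the Euler class under the Thom isomorphism.
\item[(ii)] We have $P^iU=0$ for all $i>0$. Indeed, $TS^k\oplus\R$ is trivial, so $\Sigma T\simeq S^{k+1}\vee S^{2k+1}$.
\end{enumerate}

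Being invariant, $f$ extends to a map $\bar f\colon L\to S^k$. This induces a map of mapping cones $G\colon K\to T$ which is the identity on the cone over $V$. The connecting map $H^{2k-1}(V)\to H^{2k}(T)$ is an isomorphism, so by Lemma \ref{CONE_LEM} the map $G^*$ is an isomorphism in degree $2k$.

Let $z=G^*U$. By (i) we have $z^2\neq0$, and hence $z\neq 0$. By Lemma \ref{CONE_LEM},
\[
z=\lambda\,\bar c^*(y^{k/2})\qquad\text{for some }\lambda\in\F_3^\times.
\]
The restriction of $z$ to $L$ is nonzero and is pulled back along $\bar f$. Since $\bar f$ factors through $V\times_{\Sigma_3}E\Sigma_3$, this restriction is fixed by $\Sigma_3/C$. A transposition inverts $C$, and so sends $y$ to $-y$. Therefore $k/2$ is even.

Write $k/2=3^eb$ with $3\nmid b$. Then $b$ is even, so $b\geq 2$. Using the formula $P^i(y^a)=\binom ai y^{a+2i}$ and Lucas' theorem, we find that
\[
P^{3^e}z=\lambda b\;\bar c^*\big(y^{k/2+2\cdot3^e}\big).
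\]
This class has degree $k+4\cdot3^e\leq k+2\cdot 3^eb=2k$, so it is nonzero by Lemma \ref{CONE_LEM}. This contradicts (ii).
\end{proof}

\begin{remark}
The degree of $P^{3^e}z$ is exactly $2k$ when $b=2$, that is, when $k=4\cdot3^e$. These are the dimensions left open in \cite[Thm.~1.6]{KL12}.
\end{remark}

\subsection{Proof of Theorem \ref{THMI}}\label{PROOFI_SEC}

The first two cases below are from \cite[\S 5]{BGRT14}, and are included to make the proof self-contained.

\begin{proof}[Proof of Theorem \ref{THMI}]
By Lemma \ref{CENTER_LEM}, it suffices to show that $S^k$ has no $n$-center. Suppose that $h$ is one.

If $k$ is odd, view $S^k$ as the unit sphere of a complex vector space, and let $\omega=e^{2\pi i/n}$. The self-map
\[
x\longmapsto h(x,\omega x,\dots,\omega^{n-1}x)
\]
of $S^k$ is homotopic to the identity. It also factors through the orientable manifold $S^k/\langle\omega\rangle$, so its degree is divisible by $n$. This is impossible.

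Now let $k$ be even. If $n=2$, restricting the homotopy $\pr_1\simeq\pr_2$ to the pairs $(x,-x)$ shows that the antipodal map has degree $1$, which is false. If $n=3$, the restriction of $h$ along \eqref{TRI_EQ} contradicts Proposition \ref{THREE_PROP}. If $n\geq4$, the last statement of Lemma \ref{CENTER_LEM} contradicts Proposition \ref{MANY_PROP}.
\end{proof}

\subsection{Proof of Theorem \ref{THMII}}\label{PROOFII_SEC}

We separate configurations according to whether they occupy a chosen point. This is a standard device for configuration spaces of closed manifolds; see e.g.\ \cite{RW13}.

\begin{proposition}\label{UPPER_PROP}
For all $n\geq2$ and $k\geq1$, we have $g_n(S^k)\leq1$.
\end{proposition}

\begin{proof}
Fix $N\in S^k$ and a path $\mu$ from $-N$ to $N$. For $b\neq-a$, let $\gamma(a,b)$ be the shortest geodesic from $a$ to $b$; it depends continuously on $(a,b)$.

Let $U_0\subseteq B_n(S^k)$ be the set of configurations which do not contain $N$. Let $U_1$ be the set of configurations $R$ with a unique point $x_R$ nearest to $N$. Both sets are open, and $x_R$ depends continuously on $R\in U_1$. They cover $B_n(S^k)$, since a configuration containing $N$ lies in $U_1$.

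On both sets we take the center to be $-N$. On $U_0$, we join it to each $x\in R$ by $\gamma(-N,x)$. For $R\in U_1$, the points $x\neq x_R$ are different from $N$, and we again use $\gamma(-N,x)$. Since $n\geq2$, the point $x_R$ is different from $-N$, and we reach it by $\mu$ followed by $\gamma(N,x_R)$. These rules are continuous and do not use an ordering of $R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{THMII}]
Theorem \ref{THMI} and Proposition \ref{UPPER_PROP} give $g_n(S^k)=1$ for all $n\geq 2$, and then \eqref{TCS_EQ} gives $\TC^S_n(S^k)=2(n-1)$. The right side of \eqref{CONJ_EQ} exceeds this by $(n-1)(n-2)(k-1)/2k\geq0$.
\end{proof}

\section{Centers on polyhedra}\label{POLY_SEC}

\subsection{Collapsing onto a sphere}

Let $X$ be a compact connected polyhedron with more than one point. Choose a triangulation, and a simplex which is not a proper face of any other. Let $k\geq1$ be its dimension, let $X'$ be the subcomplex obtained by deleting its interior, and let
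\[
q\colon X\longrightarrow X/X'\cong S^k
\]
be the quotient map.

\begin{lemma}\label{RETRACT_LEM}
If $X$ has an $n$-center and is not contractible, then $X'$ is acyclic.
\end{lemma}

\begin{proof}
Fix distinct points $c_2,\dots,c_n$ in $X\setminus X'$. Restrict the homotopy $\pr_1\simeq\pr_2$ to the configurations $(x,c_2,\dots,c_n)$ with $x\in X'$. This shows that the inclusion $X'\to X$ is nullhomotopic. The identity of $X$ therefore extends over the mapping cone $X\cup CX'\simeq S^k$, and we obtain a map $r\colon S^k\to X$ with $rq\simeq\id$.

The self-map $qr$ of $S^k$ is idempotent up to homotopy, so it has degree $0$ or $1$. If the degree were $0$, then $\id_X\simeq r(qr)q$ would be nullhomotopic. Hence the degree is $1$, and $q$ is a homotopy equivalence. The long exact sequence of $(X,X')$ gives $\widetilde H_*(X';\Z)=0$.
\end{proof}

Let $D\subseteq X^n$ be the preimage of $F_n(S^k)$ under $q^n$. It is an open invariant subset of $F_n(X)$, consisting of the configurations with at most one point in $X'$.

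\begin{lemma}\label{VB_LEM}
Suppose that $X'$ is acyclic. Then for every subgroup $H\leq\Sigma_n$, precomposition with $q^n$ is a bijection on free homotopy classes
\[
[F_n(S^k)/H,\,S^k]\longrightarrow[D/H,\,S^k].
\]
\end{lemma}

\begin{proof}
The map $D/H\to F_n(S^k)/H$ is surjective. It is closed, being the restriction of the map of compact Hausdorff spaces $X^n/H\to(S^k)^n/H$ to a full preimage. Since $H$ acts freely on $F_n(S^k)$, each fiber is a point or a copy of $X'$.

The Vietoris--Begle theorem \cite[Thm.~6.9.15]{Spa66} states that a closed surjection of paracompact Hausdorff spaces, whose fibers are acyclic for Alexander cohomology with given coefficients, induces an isomorphism on that cohomology. Both of our spaces are open subsets of compact polyhedra, so they have the homotopy type of CW complexes, and their Alexander and singular cohomology agree. Thus the map induces an isomorphism on singular cohomology with any constant coefficients.

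As $S^k$ is a simple space, the obstructions to extending maps and homotopies into $S^k$ lie in the corresponding relative cohomology groups with coefficients in $\pi_*(S^k)$. All of these groups vanish.
\end{proof}

\subsection{Proof of Theorem \ref{THMIII}}\label{PROOFIII_SEC}

\begin{proof}[Proof of Theorem \ref{THMIII}]
If $X$ is contractible, then any constant map is an $n$-center, by applying a contraction to the first coordinate.

Conversely, suppose that $X$ is not contractible and has an $n$-center $h$. By Lemma \ref{RETRACT_LEM}, we may apply Lemma \ref{VB_LEM}. Surjectivity for $H=\Sigma_n$ gives a map $h'\colon B_n(S^k)\to S^k$ with $h'q^n\simeq qh$ on $D/\Sigma_n$. On $D/\Sigma_{n-1}$ we then have
\[
h'q^n\simeq qh\simeq q\,\pr_1=\pr_1q^n.
\]
Injectivity for $H=\Sigma_{n-1}$ shows that $h'\simeq\pr_1$ on $F_n(S^k)/\Sigma_{n-1}$. So $h'$ is an $n$-center for $S^k$, contradicting Theorem \ref{THMI}.

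The statements about $\TC^S_n$ follow by applying this to each term of \eqref{TCS_EQ}.
\end{proof}

\section{Examples and closed manifolds}\label{MFLD_SEC}

\subsection{Disjoint spheres}

The behavior found in Theorem \ref{THMII} is exceptional. In many manifolds the points can travel around essential spheres independently, and then $g_n$ grows with $n$.

\begin{lemma}\label{DISJ_LEM}
Let $M$ be a connected manifold and $f\colon S^j\to M$ a map. Suppose either that $j=1$ and $f$ is essential, or that $j\geq 2$ and $f$ is nonzero in $H_j(M;\F)$ for some field $\F$. If $f$ is freely homotopic to maps $f_1,\dots,f_r$ whose images are pairwise disjoint and do not cover $M$, then $g_{r+1}(M)\geq r$.
\end{lemma}

\begin{proof}
Choose $c\in M$ outside the images, and consider
\[
(S^j)^r\longrightarrow F_{r+1}(M),\qquad (z_1,\dots,z_r)\longmapsto(f_1(z_1),\dots,f_r(z_r),c).
\]
If $g_{r+1}(M)<r$, then $(S^j)^r$ is covered by $r$ open sets over each of which this map lifts through $e_{r+1}$. On each such set, every map $z\mapsto f_i(z_i)$ is homotopic to the constant map at $c$. By Lemma \ref{CUP_LEM}, the $r$-fold cross product $f^*u\times\dots\times f^*u$ then vanishes for every class $u\in H^j(M;A)$ with local coefficients. It remains to find a class for which it does not.

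For $j\geq2$, take $u\in H^j(M;\F)$ with $f^*u\neq0$.

For $j=1$, let $\pi=\pi_1(M)$, let $a\neq 1$ be the class of $f$, and let $I\subseteq\Z[\pi]$ be the augmentation ideal. Take the Berstein class $u\in H^1(M;I)$, represented by the crossed homomorphism $w\mapsto w-1$ \cite{Ber76}. Then $f^*u$ is the class of $a-1$ in $H^1(S^1;I)=I/(a-1)I$, and the cross product is its $r$-th tensor power in $(I/(a-1)I)^{\otimes r}$.

Choose a prime $p$ dividing the order of $a$, or any prime if that order is infinite. Choose representatives $w$ for the cosets $\langle a\rangle w$, and define an additive map $\ell\colon\Z[\pi]\to\Z/p$ by $\ell(a^iw)=i$. For $x\in\Z[\pi]$, the value $\ell((a-1)x)$ is the augmentation of $x$ modulo $p$. So $\ell$ vanishes on $(a-1)I$, while $\ell(a-1)=1$. The product of $r$ copies of $\ell$ detects the tensor power.
\end{proof}

\begin{example}
Let $M$ be a closed connected smooth $k$-manifold whose first nontrivial homotopy group is $\pi_j$, with $2j<k$. A map $f$ as in Lemma \ref{DISJ_LEM} exists, using the Hurewicz theorem when $j\geq2$. By general position it has arbitrarily many disjoint smooth copies. Hence $g_n(M)\geq n-1$ for all $n\geq 2$, and
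\[
\TC^S_n(M)\geq\frac{(n-1)(n+2)}2.
\]
This applies to all closed manifolds of dimension at least $3$ which are not simply connected, and to $\mathbb CP^m$ for $m\geq3$.
\end{example}

\subsection{Proof of Theorem \ref{THMIV}}

\begin{proof}[Proof of Theorem \ref{THMIV}]
One direction is Theorem \ref{THMII}. For the other, let $M$ be a closed connected smooth $k$-manifold which is not homeomorphic to a sphere. Then $k\geq 2$. By the classification of surfaces and the topological Poincar\'e conjecture, proved by Smale, Freedman and Perelman, $M$ is not a homotopy sphere.

Theorem \ref{THMIII} gives $g_i(M)\geq1$ for all $i\geq 2$, so it suffices to show that $g_2(M)\geq2$ or $g_3(M)\geq2$. The first holds if $\TC(M)\geq3$, by \eqref{TC_EQ}. The second holds if Lemma \ref{DISJ_LEM} applies with $r=2$.

Suppose first that $M$ is not simply connected. If $k\geq3$, an essential loop has two disjoint copies by general position. A closed surface other than $S^2$ and $\R P^2$ contains a two-sided essential simple closed curve, and we take two parallel copies. Finally, $\TC(\R P^2)=3$ \cite{FTY03}.

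Now suppose that $M$ is simply connected, and let $j\geq2$ be least such that $H_j(M;\Z)\neq0$. Then $j<k$, as $M$ is not a homotopy sphere. By the Hurewicz theorem, there are a field $\F$ and a map $f\colon S^j\to M$ which is nonzero in $H_j(M;\F)$. Poincar\'e duality gives $H_{k-j}(M;\F)\neq0$, so $2j\leq k$. There are three cases.
\begin{itemize}
\item If $2j<k$, then $f$ has two disjoint copies by general position.
\item If $2j=k$ and $j$ is odd, then $j\geq3$. We represent $f$ by two transverse embedded spheres. Their intersection number is zero, since the intersection form is skew-symmetric. As $M$ is simply connected, the Whitney trick \cite[Thm.~6.6]{Mil65} makes them disjoint.
\item If $2j=k$ and $j$ is even, then $H_j(M;\Z)\cong H^j(M;\Z)$ is free and nonzero. The cup product form on $H^j(M;\mathbb Q)$ is symmetric and nondegenerate, so there is a class $u$ with $u^2\neq0$. Then
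\[
(u\times1-1\times u)^4=6\,u^2\times u^2\neq0,
\]
and so $\TC(M)\geq4$.
\end{itemize}
In every case $\TC^S_n(M)>2(n-1)$ for $n\geq 3$.
\end{proof}

\end{document}
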